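# Tight Bounds on the Hilbert Space Dimensions Needed to Realize all the Quantum Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bell scenarios in which $N-1$ parties have two dichotomic measurements and the last party is arbitrary. Panahi et al. showed that local Hilbert space dimensions $(2D,\dots,2D,2^{N-1}D)$ realize every quantum correlation, where $D$ is the affine dimension of the quantum set. We determine the required dimension of every party, in every such scenario, up to absolute constant factors. Each of the first $N-1$ parties needs $\Theta(D)$. The last party needs $\Theta(2^{N-1}D)$, unless it too has just two dichotomic measurements. Thus $N$ parties with two dichotomic measurements need local dimension $\Theta(3^N)$, although qubits realize all extremal correlations. Giving one measurement a third outcome raises its owner's requirement to $\Theta(6^N)$. We also show that the bound $2^{N-1}$ for extremal correlations is exact once the last party has four settings. If an error $\varepsilon$ is tolerated, the bound $2D$ can be replaced by $O(\sqrt{N/\varepsilon})$. Finally, we apply the results to the instrumental scenario.

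## I. Introduction

Bell's theorem [1] shows that measurements on entangled systems produce correlations that no local hidden variable model reproduces. The set $\mathcal Q$ of quantum correlations is defined with no limit on the size of these systems. How large do they have to be?

An $N$-partite Bell scenario is specified by listing, for each party, the number of outcomes of each setting [2]. Its quantum correlations have the form

$$P(a_1,\dots,a_N|x_1,\dots,x_N)=\operatorname{Tr}\Big[\varrho\,\bigotimes_i M^{(i)}_{a_i|x_i}\Big].$$

We allow mixed states and POVMs. Any shared randomness is part of $\varrho$, so it counts toward the local Hilbert space dimensions (HSDs) $d_1,\dots,d_N$.

In some scenarios no finite HSD suffices [3]. This is now known even for $[(2,2,2),(2,2,2)]$, following the recent proofs [4] of the Pál–Vértesi conjecture. Finite HSDs do suffice for

$$[\underbrace{(2,2),\dots,(2,2)}_{n=N-1},(k_1,\dots,k_m)],\qquad n\ge1,\quad m\ge 2,\quad k_y\ge2. \tag{1}$$

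We call a party of type $(2,2)$ a *CHSH party*. The affine dimension of $\mathcal Q$ in scenario (1) is

$$D=3^n(s+1)-1,\qquad s=\sum_y(k_y-1).$$

When all parties are CHSH, Masanes [5] showed that qubits realize every convexly extremal correlation. Donohue and Wolfe [6] deduced that dimension $2(3^N-1)$ realizes every correlation. Panahi et al. [7] extended both results to all scenarios (1), with the bounds in the table below.

The factor $D$ in these bounds comes from Carathéodory's theorem, and there were reasons to suspect that it is wasteful. Donohue and Wolfe remarked that the true Carathéodory number might be much smaller. For two CHSH parties, Sun, Wang and Yu [8] recently lowered the sufficient dimension from 16 to 6.

Existing lower bounds include the nonconvexity of qubit correlations [6, 9] and bounds computable from a given correlation [10]. Self-tests of large dimension with few settings are also known [11], but they give both parties more than two dichotomic measurements. To our knowledge, no lower bound of order $D$ was known for the family (1).

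Here we close the gap for the whole family. In the table, $c>0$ is an absolute constant, and the last two rows assume that the last party is not CHSH.

| Required HSD | Upper bound [7] | Lower bound (this work) |
|---|---|---|
| CHSH party, all correlations | $2D$ | $D/14$ |
| Last party, all correlations | $2^{N-1}D$ | $c\,2^{N-1}D$, with $c=1/540$ if $m\ge14$ |
| Last party, extremal correlations | $2^{N-1}$ | $c\,2^{N-1}$, with $c=1$ if $m\ge4$ |

Section II recalls the existing results and treats bipartite scenarios, multipartite extremal correlations, non-extremal correlations and approximate realizations. Section III concerns scenarios with communication, and Sec. IV concludes.

## II. Bell Scenarios

### A. Existing Results

**Proposition 1** (Panahi et al. [7]). *In scenario (1), every convexly extremal quantum correlation is realized with HSDs $(2,\dots,2,2^n)$. Every quantum correlation is realized with HSDs $(2D,\dots,2D,2^nD)$.*

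In particular $\mathcal Q$ is compact, and we work with finite-dimensional realizations. Let $d_i^\star$ be the least $d$ such that every quantum correlation has a realization with $d_i\le d$, the other HSDs being unrestricted.

Given a realization, purify its state to $|\psi\rangle$ using an environment. Let

$$\rho_{b|y}=\operatorname{Tr}_N\big[M^{(N)}_{b|y}|\psi\rangle\langle\psi|\big].$$

These positive operators act on the CHSH parties and the environment. They form an *assemblage*, meaning that $\rho=\sum_b\rho_{b|y}$ is independent of $y$. The Schmidt decomposition gives

$$d_N\ge\operatorname{rank}\rho. \tag{2}$$

**Proposition 2** (Gisin; Hughston, Jozsa and Wootters [12]). *Every assemblage with $\operatorname{Tr}\rho=1$ can be produced by a last party of dimension $\operatorname{rank}\rho$.*

The observables $A_i,B_i$ of CHSH party $i$ are Hermitian contractions. Whenever we are not counting that party's dimension, we take them to be involutions. Naimark dilation achieves this without changing $\operatorname{rank}\rho$ or the other parties.

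The correlation determines $\operatorname{Tr}[\rho_{b|y}\bigotimes_iO_i]$ for all $O_i\in\{1,A_i,B_i\}$. We call linear combinations of these numbers *observed*. Each correlation below is defined by a *reference* realization, whose observed quantities are shared by all other realizations.

For a binary setting we write $\Delta_y=\rho_{+|y}-\rho_{-|y}$. A setting with more outcomes is made binary by coarse-graining. We often use the fact that $\omega,F\ge0$ and $\operatorname{Tr}\omega F=0$ imply $F\omega=0$.

For a CHSH party, put

$$K=3A+2B,\qquad C=\tfrac12(AB+BA).$$

If $A,B$ are involutions, then $C$ commutes with both and $K^2=13+12C$. On an eigenspace $C=\gamma$ with $|\gamma|<1$, the operators $A$ and $(B-\gamma A)/\sqrt{1-\gamma^2}$ are anticommuting involutions. The eigenspace is therefore a qubit tensored with a multiplicity space, and $A,B$ generate all operators on the qubit. This is the usual form of Jordan's lemma.

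We say that this qubit has *type* $t=\sqrt{13+12\gamma}\in(1,5)$. On it, $K$ has eigenvalues $\pm t$, and the normalized trace $\tau$ satisfies $\tau(A)=\tau(B)=0$ and $\tau(AB)=\gamma$.

The next lemma is standard for synchronous correlations [13]. We say that setting $y$ *copies* a Hermitian contraction $O$ if $\operatorname{Tr}\Delta_yO=\operatorname{Tr}\rho$.

**Lemma 3.** *If setting $y$ copies $O$, then $O\rho=\rho O=\Delta_y$ and $O^2\rho=\rho$.*

*Proof.* We have $\operatorname{Tr}\rho_{+|y}(1-O)+\operatorname{Tr}\rho_{-|y}(1+O)=0$. Both terms are nonnegative, so $O\rho_{\pm|y}=\pm\rho_{\pm|y}$. ∎

### B. Bipartite Scenario

We first construct a test that fixes the spectrum of $K$. Let $T=\{t_0<\dots<t_\nu\}$. Cover $\{0,\dots,\nu\}$ by intervals $I_1,\dots,I_g$ of at least two elements, with consecutive intervals sharing exactly one endpoint. Let $\mathcal Z$ be the set of the $g-1$ shared endpoints, and let $T_y=\{t_j:j\in I_y\}$. For real $x$,

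$$\operatorname{dist}(x,T)^2=\sum_y\operatorname{dist}(x,T_y)^2-\sum_{j\in\mathcal Z}(x-t_j)^2. \tag{3}$$

Indeed, some $T_{y_0}$ contains a point of $T$ nearest to $x$. In every other $T_y$ the nearest point is the endpoint facing $T_{y_0}$, and these endpoints enumerate $\mathcal Z$.

Give the last party a binary setting $0$, and settings $y=1,\dots,g$ with outcomes in $I_y$. Define

$$S=\sum_y\sum_{j\in I_y}\operatorname{Tr}\rho_{j|y}(K-t_j)^2-\sum_{j\in\mathcal Z}\operatorname{Tr}\rho(K-t_j)^2 .$$

After expansion, the only unobserved term is $\operatorname{Tr}\rho K^2$, with coefficient one. Let $\tilde S$ be the observed quantity obtained by replacing this term with $13\operatorname{Tr}\rho+12\operatorname{Tr}\Delta_0B$. The assemblage *passes the $T$-test* if setting $0$ copies $A$ and $\tilde S=0$.

Let $E_i$ be the projector onto $\ker(K-t_i)$. Let $E_{j|y}$ be the sum of those $E_i$ for which $j$ is the element of $I_y$ closest to $i$. The test is passed whenever $A,B$ are involutions commuting with $\rho$ and

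$$\rho=\sum_iE_i\rho,\qquad \Delta_0=A\rho,\qquad \rho_{j|y}=E_{j|y}\rho. \tag{4}$$

**Lemma 4.** *Let $A,B$ be Hermitian contractions. Suppose that an assemblage, possibly unnormalized and acting on further systems, passes the $T$-test. Then $\rho=\sum_iE_i\rho$, and $\rho$ commutes with $A$, $B$ and every $E_i$. The weights $\operatorname{Tr}\rho E_i$ are determined by the numbers $\operatorname{Tr}\rho_{j|y}$.*

*Proof.* Lemma 3 and $B^2\le1$ give $\operatorname{Tr}\rho K^2\le13\operatorname{Tr}\rho+12\operatorname{Tr}\Delta_0B$. Since $(K-t_j)^2\ge\operatorname{dist}(K,T_y)^2$ for $j\in I_y$, Eq. (3) yields

$$0=\tilde S\ge S\ge\operatorname{Tr}\rho\operatorname{dist}(K,T)^2\ge0.$$

Hence $\rho=\sum_iE_i\rho$. Equality also forces $\rho_{j|y}$ to be supported in the range of $E_{j|y}$. For fixed $y$ these ranges are orthogonal, so $\rho_{j|y}=E_{j|y}\rho=\rho E_{j|y}$.

Each tail sum $\sum_{i\ge j}E_i$ is a sum of projectors $E_{j'|y}$ for a single $y$. Thus $\rho$ commutes with every $E_i$, and the weights are determined. It follows that $\rho$ commutes with $K$. It also commutes with $A$ by Lemma 3, and hence with $B$. ∎

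**Theorem 5.** *For $N=2$, both $d_1^\star$ and $d_2^\star$ are at least $s+1-\min_yk_y\ge s/2\ge D/8$. With $m$ binary settings, $m-1\le d_i^\star\le6m+4$.*

*Proof.* Put $s_0=s+1-\min_yk_y$, and let $2h$ be the largest even integer not exceeding $s_0+1$. Choose $h$ distinct types $t$, and let $T$ consist of the $2h$ numbers $\pm t$. Use a setting with the fewest outcomes as setting $0$. The other settings have enough outcomes for the $T$-test, because $2h-1\le s_0$.

In the reference realization, the first party holds the direct sum of $h$ qubits of these types, $\rho$ is maximally mixed, and the assemblage is given by (4). By Lemma 4, every realization has $\operatorname{Tr}\rho E_i=1/(2h)$ for all $i$, and $\rho$ commutes with each $E_i$. Therefore $d_1\ge2h$ and $d_2\ge\operatorname{rank}\rho\ge2h\ge s_0$.

Finally, $s_0\ge s/2$ because $m\ge2$, and $D=3s+2\le4s$. ∎

Write $q_t$ for the case $h=1$ with type $t$. This is a correlation of two CHSH parties. **In every realization of $q_t$, the state is supported where the first party has $K^2=t^2$, and both $t$ and $-t$ are eigenvalues of $K$.**

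### C. Multipartite Scenarios

We next test many CHSH parties with a fixed number of settings of the last party. As is common in multipartite self-testing [14], each test is conditioned on the outcomes of other parties.

For CHSH parties $1,\dots,u$, put $P_i=(1+A_i)/2$ and

$$\Pi_0=1,\qquad \Pi_i=P_i\prod_{l<i}(1-P_l)\quad(i\ge1).$$

The projectors $\Pi_1,\Pi_2,\dots$ are mutually orthogonal. Given involutions $O_i$ of the individual parties, the operator

$$\hat O=\sum_{i=1}^{u-1}\Pi_iO_{i+1}+\Big(1-\sum_{i=1}^{u-1}\Pi_i\Big) \tag{5}$$

is an involution with $\Pi_i\hat O=\Pi_iO_{i+1}$.

In a reference realization, we say that setting $y$ *measures* an involution $O$ commuting with $\rho$ if $\rho_{\pm|y}=(1\pm O)\rho/2$. Note also that the statistics of party $i$ on the conditional assemblage $\Pi_{i-1}\rho_{b|y}\Pi_{i-1}$ are observed.

**Lemma 6.** *Let $\mathcal T\subset(1,5)$ be finite. Suppose that, for each $i\le u$, the operator $\Pi_{i-1}\rho\Pi_{i-1}$ commutes with $A_i,B_i$ and is supported on qubits of party $i$ with types in $\mathcal T$. Then*

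$$\rho=\bigoplus_{w\in\mathcal T^u}2^{-u}\,1_{2^u}\otimes\rho_w, \tag{6}$$

*where the first factor acts on the $u$ qubits of types $w_1,\dots,w_u$.*

*Proof.* We use induction, starting from the trivial case of zero parties. Suppose that (6) holds for the first $i-1$ parties. In every summand, $\Pi_{i-1}$ acts as a rank-one projector $\pi_w$ on the $i-1$ qubits. Thus

$$\Pi_{i-1}\rho\Pi_{i-1}=\bigoplus_w2^{-(i-1)}\pi_w\otimes\rho_w.$$

Each $\rho_w$ therefore commutes with $A_i,B_i$ and is supported on the allowed types. These observables generate all operators on each qubit, and their algebra separates the types. This gives (6) for $i$ parties. ∎

We also need the standard sum-of-squares form of CHSH rigidity [15]. For involutions $A,B$, put $U=(A+B)/\sqrt2$ and $W=(A-B)/\sqrt2$. Then $U^2=1+C$, $W^2=1-C$ and $UW=-WU$. For any two binary settings,

$$2\operatorname{Tr}\rho-\operatorname{Tr}\Delta_1U-\operatorname{Tr}\Delta_2W=\tfrac12\sum_\pm\big[\operatorname{Tr}\rho_{\pm|1}(U\mp1)^2+\operatorname{Tr}\rho_{\pm|2}(W\mp1)^2\big]\ge0. \tag{7}$$

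At equality, $U\rho=\Delta_1$, $W\rho=\Delta_2$ and $U^2\rho=\rho$. Hence $\rho$ commutes with $A,B$, and $C\rho=0$.

The next lemma lets any last party that is not CHSH simulate many settings.

**Lemma 7.** *Suppose that the last party is not CHSH, and let $L\ge1$. There is a virtual last party with $L$ settings of $\kappa\ge2$ outcomes each, and possibly further settings, such that*

$$(\kappa-1)+\sum_{\text{further }y}(k_y-1)\ge s/4$$

*and the following holds.*

*Let $\mathcal Q'$ be the quantum set of $n'$ CHSH parties and the virtual party. Let $\mathcal Q$ be that of $n'+12L+18$ CHSH parties and the actual last party. There are a closed face $\mathcal F$ of $\mathcal Q$ and an affine surjection $\Phi:\mathcal F\to\mathcal Q'$. Every realization of $p\in\mathcal F$ yields a realization of $\Phi(p)$ in which the last party's dimension is no larger.*

*Proof.* Put $r=2L+3$, and group the $6r=12L+18$ extra parties into $2r$ triples. We impose a sequence of conditions. Each sets to zero an observed quantity that is nonnegative given the earlier conditions, so together they define a closed face $\mathcal F$.

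*Step 1: each triple holds a certified qubit.* This is a small stabilizer test of the kind used in Ref. [16]. Denote the observables of a triple by $(A,B)$, $(A',B')$ and $(A'',B'')$. Require that

$$4-2\operatorname{Tr}\rho(UA'+WB'B'')=\operatorname{Tr}\rho\big[(U-A')^2+(W-B'B'')^2\big]$$

vanish. Then $U\rho=A'\rho$ and $W\rho=B'B''\rho$. It follows that $U^2\rho=\rho$, so $\{A,B\}\rho=0$. It also follows that $\{A',B'\}B''\rho=\{U,W\}\rho=0$.

Restrict the first two parties to the kernels of their anticommutators, which are invariant subspaces. There $\bar X=WB'$ and $\bar Z=A'A''$ are anticommuting involutions. They define a qubit, and we absorb its multiplicity space into the environment.

Any state of this qubit can be supplied. Take three physical qubits with $U=A'=A''=\sigma_z$ and $W=B'=B''=\sigma_x$. Use the code stabilized by $\sigma_z\otimes\sigma_z\otimes1$ and $\sigma_x^{\otimes3}$.

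*Step 2: a certified register.* Require that, with probability one, exactly one of the $2r$ observables $\bar Z_i$ equals $-1$. The qubits are then confined to a subspace $\mathbb C^{2r}$. On it, $(1-\bar Z_i)/2$ compresses to $|i\rangle\langle i|$, and $\bar X_i\bar X_j$ compresses to $|i\rangle\langle j|+|j\rangle\langle i|$.

Hence $\operatorname{Tr}\rho_{b|y}(R\otimes O)$ is observed for every real symmetric matrix $R$ on the register and every product $O$ of observables of the remaining $n'$ parties.

*Step 3: decoupling the register.* Write $\mathbb C^{2r}=\mathbb C^r\oplus\mathbb C^r$, with basis $|0\rangle,\dots,|r-1\rangle$ for the first summand. Let $\Gamma$ be the adjacency matrix of the path on $0,\dots,r-1$. Then $G=(2+\Gamma)/4$ has spectrum in $(0,1)$, so $Y=\sqrt{G(1-G)}$ is invertible. Define the real projectors

$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}G&Y\\Y&1-G\end{pmatrix}.$$

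Order the settings so that $k_1$ is largest, and impose the following conditions.

- Setting 2 copies $2f-1$.
- If $k_1\ge3$, a designated outcome $*$ of setting 1 occurs exactly on the second summand. Otherwise $m\ge3$, and setting 3 copies $2e-1$.
- Setting 1 gives an outcome $\alpha$ with certainty on $|0\rangle$ and $|1\rangle$. It gives a different outcome $\beta$ with certainty on $|2\rangle,|4\rangle,\dots,|r-1\rangle$. Neither outcome is $*$.

By Lemma 3, $\rho$ commutes with $e$ and $f$. Thus $\rho=\rho'\oplus\rho''$ with $[\rho',G]=0$ and $\rho'Y=Y\rho''$, which gives $\rho''=\rho'$.

Consider the operator-valued entries $\rho'_{ll'}$. The third condition implies $\rho'_{0l}=\rho'_{1l}=0$ for even $l\ge2$, since every term of $\sum_b\rho_{b|1}$ has a zero in these positions. The $(0,l)$ entry of $\Gamma\rho'=\rho'\Gamma$ then reads

$$0=\rho'_{0,l-1}+\rho'_{0,l+1}\qquad(l\ge2\text{ even}),$$

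with $\rho'_{0,r}:=0$. Descending from $l=r-1$, we find that $\rho'_{0l}=0$ for all $l\ge1$. Since $|0\rangle$ is cyclic for $\Gamma$ and $\rho'$ commutes with $\Gamma$, we obtain $\rho'=1_r\otimes\rho'_{00}$. Therefore

$$\rho=\frac{1_{2r}}{2r}\otimes\omega$$

for some state $\omega$.

*Step 4: virtual settings.* For each of the $L$ unused indices $l=3,5,\dots,2L+1$, the operators $2r\langle l|\rho_{b|1}|l\rangle$ sum to $\omega$. They define a setting with $\kappa=k_1-1$ outcomes if $k_1\ge3$, and with $\kappa=2$ outcomes otherwise. Each actual setting $y$ not used in Step 3 gives a further setting $2r\langle0|\rho_{b|y}|0\rangle$.

The statistics of this assemblage are observed, and they define $\Phi$. Since $\operatorname{rank}\omega\le\operatorname{rank}\rho$, Eq. (2) and Proposition 2 give the dimension claim.

For surjectivity, start from any virtual assemblage with sum $\omega$, and take $\rho=1_{2r}/(2r)\otimes\omega$. Let setting 1 read the register in its basis and then perform the corresponding virtual setting or give the prescribed outcome. In the all-binary case it outputs $\alpha$ on the second summand. Let the copying settings measure the required involutions, and let the further settings ignore the register.

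Finally, if $k_1\ge3$, then $(k_1-1)+(k_2-1)\le4(k_1-2)=4(\kappa-1)$. If all settings are binary, the sum in the statement is $m-2\ge s/3$. ∎

**Theorem 8.** *If $m\ge4$, there is a Bell inequality whose maximal quantum violation requires $d_N\ge2^{N-1}$. For every last party that is not CHSH, some convexly extremal correlation requires $d_N\ge2^{N-67}$.*

*Proof.* For $m\ge4$, set $y_1=1$ and $y_i=3$ for $i\ge2$. Consider the observed quantity

$$\mathcal I=\sum_{i=1}^n\big(2\operatorname{Tr}\rho\,\Pi_{i-1}-\operatorname{Tr}\Delta_{y_i}\Pi_{i-1}U_i-\operatorname{Tr}\Delta_{y_i+1}\Pi_{i-1}W_i\big).$$

By (7), applied to the conditional assemblages, every summand is nonnegative. The value $0$ is attained by anticommuting qubit observables and $\rho=2^{-n}1$, with the four settings measuring $U_1,W_1,\hat U,\hat W$. It is not attained locally, since the first summand vanishes only at the maximal CHSH violation.

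If $\mathcal I=0$, Lemma 6 applies with the single type $\sqrt{13}$. Hence $d_N\ge\operatorname{rank}\rho\ge2^n$.

For a general last party and $n>66$, apply Lemma 7 with $L=4$ and $n'=n-66$. The preimage of the face $\mathcal I=0$ is a nonempty closed face of $\mathcal Q$, so it contains an extreme point. That point requires $d_N\ge2^{n-66}$. For $n\le66$ the claim is trivial. ∎

### D. Realizing convexly non-extremal correlations

We now force a realization to contain a number of distinct components comparable to $D$. We begin with the CHSH parties.

**Lemma 9.** *Let $n\ge2$, and let $\mathcal T\subset(1,5)$ have $(3^{n-2}+1)/2$ elements. There is a correlation of $n$ CHSH parties such that, in every realization, $K_1$ has the eigenvalues $\pm t$ for all $t\in\mathcal T$.*

*Proof.* Give each of the parties $3,\dots,n$ three deterministic strategies, numbered $1,2,3$:

$$(A,B)=(+,+),\quad(+,-),\quad(-,-).$$

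Keep the words $w\in\{1,2,3\}^{n-2}$ with $\prod_{i\ge3}A_i=+1$. There are $(3^{n-2}+1)/2$ of them, so we can assign each a different $t_w\in\mathcal T$. In the reference realization, $w$ is uniformly random, parties $3,\dots,n$ follow $w$, and parties 1 and 2 produce $q_{t_w}$.

Take any realization, with state $\rho$, and dilate parties $3,\dots,n$. For $i\ge3$ put $Q_i=(1+B_i)/2$ and $R_i=\prod_{l\ge3,\,l\ne i}A_l$. The parity constraint gives $A_i\rho=R_i\rho$. The projector $Q_i(1-R_i)/2$ has an observed expectation, which is zero in the reference realization. Therefore

$$Q_i(1-P_i)\rho=0.$$

If $S_i$ projects onto the support of party $i$'s reduced state, then $Q_iS_i=Q_iP_iS_i$. Hence $S_iQ_iS_i=S_iP_iQ_iP_iS_i$. Consequently, the POVM

$$\big(P_iQ_iP_i,\quad P_i-P_iQ_iP_i,\quad1-P_i\big)$$

has the same compression to this support as the triple $(Q_i,\ P_i-Q_i,\ 1-P_i)$.

The latter triple is linear in $1,A_i,B_i$. On the three deterministic strategies, its elements are the three indicator functions. So the joint statistics of these POVMs and parties 1 and 2 are observed.

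If parties $3,\dots,n$ perform the POVMs, each admissible word $w$ thus occurs with positive probability and leaves parties 1 and 2 with the correlation $q_{t_w}$. Party 1's observables are unchanged, so $\pm t_w$ are eigenvalues of $K_1$. ∎

For the last party, each CHSH party must contribute both a qubit and a three-valued type.

**Lemma 10.** *Let $u\ge1$. Suppose that the last party has 13 settings, together with further settings satisfying $\sum_y(k_y-1)=s'\ge1$. With $u+2$ CHSH parties, some correlation requires $d_N\ge s'\,6^u$. If $s'=1$, then $u$ CHSH parties suffice.*

*Proof.* Call $u$ of the CHSH parties *main* and the other two the *pair*. Reserve one outcome of each further setting as a default. Index the remaining setting–outcome pairs by $j=1,\dots,s'$, and write $\rho_j$ for the corresponding elements of the assemblage. Put

$$H=\bigotimes_{i=1}^u\big(K_i+\tfrac{16}{7}\big).$$

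Let $H_+$ be the positive part of $H$, and let $\Lambda$ project onto its positive eigenspaces.

*Reference realization.* Each main party holds the direct sum of three qubits of types $2,3,4$. Choose distinct types $t_1,\dots,t_{s'}$, and let $\chi_j$ be states of the pair that realize $q_{t_j}$ in orthogonal summands. Set

$$\rho=\frac{1}{6^u}1\otimes\frac1{s'}\sum_j\chi_j,\qquad \rho_j=\frac{1}{6^u}\Lambda\otimes\frac{\chi_j}{s'}.$$

The default outcomes take the remainder of $\rho$.

The $T$-test for $T=\{\pm2,\pm3,\pm4\}$, with two-element intervals, uses six involutions: $A$ and five threshold functions of $K$. Settings 1–6 measure these for party 1. Settings 7–12 measure their combinations (5). Setting 13 measures $\bigotimes_{i=1}^uA_i$.

If $s'=1$, omit the pair. Now consider any realization of this correlation.

*Step 1: structure of the state.* For each main party $i$, the assemblage conditioned on $\Pi_{i-1}$ passes the $T$-test. Lemmas 4 and 6 give the form (6) with $\mathcal T=\{2,3,4\}$. In particular, $H$ is invertible on the sectors $w$ that appear in (6).

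On a qubit of type $t\in\{2,3,4\}$,

$$\tau\big(|K+\tfrac{16}7|\big)=\max\big(t,\tfrac{16}7\big)=\frac{t^2+12}{7}=\frac{\tau\big(A(25A+12B)\big)}7 .$$

Setting 13 copies $\bigotimes_iA_i$. By Lemma 3 and (6),

$$\operatorname{Tr}\rho|H|=7^{-u}\operatorname{Tr}\Big[\Delta_{13}\bigotimes_i(25A_i+12B_i)\Big].$$

Thus $\operatorname{Tr}\rho H_+=\tfrac12(\operatorname{Tr}\rho H+\operatorname{Tr}\rho|H|)$ equals its reference value.

*Step 2: the operators $\rho_j$.* Let $F_j$ project onto the eigenspace $K^2=t_j^2$ of the first member of the pair. If there is no pair, put $F_1=1$. The $F_j$ are mutually orthogonal and commute with the main observables.

Conditioned on event $j$, the pair has the correlation $q_{t_j}$. Hence $\rho_j=F_j\rho_jF_j\le\bar\rho_j:=F_j\rho F_j$, and

$$\sum_j\operatorname{Tr}\rho_jH\le\sum_j\operatorname{Tr}\rho_jH_+\le\sum_j\operatorname{Tr}\bar\rho_jH_+\le\operatorname{Tr}\rho H_+ .$$

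Both ends equal their reference values, and those coincide. So all three inequalities are equalities.

The first equality puts $\rho_j$ in the positive eigenspaces of $H$. The second puts $\bar\rho_j-\rho_j$ in the negative eigenspaces. Therefore $\rho_j=\Lambda\bar\rho_j$.

*Step 3: all types occur.* The operator $\bar\rho_j$ again has the form (6). Let $\mu_j(w)$ be its weight in sector $w$.

On these sectors $\Lambda=(1+\bigotimes_i\Sigma_i)/2$, where $\Sigma=\operatorname{sign}(K+\frac{16}7)$. We have $\Sigma=1$ on type 2, and $\Sigma=K/t$ on types $t=3,4$. The vectors $v_t=(\tau(\Sigma),\tau(\Sigma A),\tau(\Sigma B))$ are

$$v_2=(1,0,0),\qquad v_3=(0,\tfrac79,\tfrac13),\qquad v_4=(0,\tfrac78,\tfrac{11}{16}).$$

Their determinant is $35/144$, so they form a basis of $\mathbb R^3$.

The $3^u$ observed numbers $\operatorname{Tr}[\rho_j\bigotimes_iO_i]$, with $O_i\in\{1,A_i,B_i\}$, form the tensor

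$$\tfrac12\sum_w\mu_j(w)\big(v_2^{\otimes u}+v_{w_1}\otimes\dots\otimes v_{w_u}\big).$$

Expanding in the product basis determines $\mu_j(w)$ for every $w\ne(2,\dots,2)$. The coefficient of $v_2^{\otimes u}$ then determines the last weight. All weights therefore have their reference value $1/(3^us')>0$.

*Step 4: counting.* The projector $\Lambda$ is nonzero on the $u$ qubits of every sector, and $\operatorname{supp}\rho_j\subseteq\operatorname{supp}\rho$. So for each $(w,j)$, the support of $\rho$ contains a nonzero vector lying in sector $w$ and in the range of $F_j$.

By (6), this support is invariant under the main observables. They generate all $2^u\times2^u$ matrices on the qubits of sector $w$, and they commute with $F_j$. Each $(w,j)$ thus contributes at least $2^u$ dimensions, and these contributions are mutually orthogonal. Hence $\operatorname{rank}\rho\ge s'\,3^u\,2^u$. ∎

We can now state the main result.

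**Theorem 11.** *In every scenario (1), each CHSH party satisfies*

$$\frac D{14}\le d_i^\star\le2D.$$

*If the last party is not CHSH, then*

$$c\,2^{N-1}D\le d_N^\star\le2^{N-1}D$$

*for an absolute constant $c>0$. One may take $c=1/540$ when $m\ge14$. For exactly 14 binary settings, $6^{N-1}\le d_N^\star\le15\cdot6^{N-1}$.*

*Proof.* The upper bounds are Proposition 1. If the last party is CHSH, it is covered by symmetry.

*CHSH parties.* For $n=1$, use Theorem 5. For $n\ge2$, choose $s$ disjoint sets of types, one for each pair $(y,b)$ with $b$ a non-default outcome of setting $y$. Let $p_{y,b}$ be the corresponding correlations from Lemma 9.

In the reference realization, draw $(y,b)$ uniformly and let the CHSH parties produce $p_{y,b}$. The last party outputs $b$ on setting $y$, and the default on its other settings.

In any realization, conditioning on outcome $b$ of setting $y$ realizes $p_{y,b}$. So $K_1$ has at least $s(3^{n-2}+1)$ distinct eigenvalues. Since $s\ge2$, we have $D<\frac32\,3^ns<14s\,3^{n-2}$.

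*Last party.* Adding deterministic parties to the correlation of Theorem 5 shows that $d_N^\star\ge s/2$ for every $n$.

Suppose first that $m\ge14$ and $n\ge3$. In Lemma 10, use the 13 settings with the fewest outcomes as the first 13, so that $s'\ge s/14$. This gives $d_N^\star\ge(s/14)6^{n-2}$. For $n\le2$ the same bound follows from $d_N^\star\ge s/2$. Since $2^nD<\frac{15}{14}6^ns$, we may take $c=1/540$.

The claim for 14 binary settings is the case $s'=1$ of Lemma 10.

For an arbitrary last party that is not CHSH, apply Lemma 7 with $L=14$, which uses 186 CHSH parties. Then apply Lemma 10 to the virtual party, for which $s'\ge s/4$. This gives $d_N^\star\ge(s/4)6^{n-188}$ for $n\ge189$. For smaller $n$ the same bound follows from $d_N^\star\ge s/2$. Since $2^nD<\frac32\,6^ns$, we may take $c=6^{-189}$. ∎

**Corollary 12.** *For $N\ge2$ CHSH parties,*

$$3^{N-2}+1\le d_i^\star\le2(3^N-1).$$

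*The set of correlations with all HSDs at most $d$ is nonconvex for $2\le d\le3^{N-2}$. The Carathéodory number of the set of qubit correlations is $\Theta(3^N)$.*

*Proof.* Apply Lemma 9 to all $N$ parties. The upper bound is that of Ref. [6]. For $d\ge2$ the set in question has convex hull $\mathcal Q$ [5], so it is convex only if it equals $\mathcal Q$.

A mixture of $k$ qubit correlations is realized in dimension $2k$. The Carathéodory number is therefore at least $(3^{N-2}+1)/2$. It is at most $D+1=3^N$. ∎

### E. Approximate realizations

These lower bounds concern exact realizations. At fixed accuracy, much smaller HSDs suffice. The argument approximates the measurement angle by a polygon, as is done in device-independent key distribution [17].

**Proposition 13.** *Let $g=\lceil\frac\pi4\sqrt{n/\varepsilon}\,\rceil$. In scenario (1), every quantum correlation is within total variation distance $\varepsilon$, for every choice of settings, of one with $d_i\le2g+2$ for $i\le n$ and $d_N\le(2g+2)^n$.*

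*Proof.* By Jordan's lemma, the correlation is a mixture of correlations with

$$A_i=\sigma_z,\qquad B_i=\cos\theta_i\,\sigma_z+\sin\theta_i\,\sigma_x,\qquad\theta_i\in[0,\pi].$$

Independently for each party, round $\theta_i$ at random to one of the two neighbouring multiples of $\pi/g$. Choose the probabilities so that the average observable is $\eta B_i$, with $\eta\ge\cos(\pi/2g)$.

This amounts to flipping the outcome with probability at most $\sin^2(\pi/4g)\le\varepsilon/n$. The total error is therefore at most $\varepsilon$.

Each CHSH party now needs only its qubit and one of $g+1$ angle labels. The averaged assemblage acts on a space of dimension $(2g+2)^n$, so Proposition 2 applies. ∎

These dimensions do not depend on the last party's settings or outcomes.

## III. Bell Scenarios with Communication (Bell+)

Panahi et al. transfer their upper bounds to scenarios with communication. The transferred bound has the right order already in the simplest such family.

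In the binary instrumental scenario, one party receives $x\in\{1,\dots,m\}$ and outputs a bit $a$. The other party measures a binary observable $A$ if $a=0$, and $B$ if $a=1$.

**Corollary 14.** *For $m\ge4$, the HSD that either party needs to realize all quantum correlations of this scenario lies between $m-3$ and $6m+4$.*

*Proof.* The upper bound is inherited from the associated Bell scenario [7].

For the lower bound we use dummy settings, following Van Himbeeck et al. [18]. Take the correlation of Theorem 5 with $m-2$ binary settings, and add two settings with constant outputs $0$ and $1$.

The instrumental statistics determine $\operatorname{Tr}\rho_{a|x}$, $\operatorname{Tr}\rho_{0|x}A$ and $\operatorname{Tr}\rho_{1|x}B$. The dummy settings supply $\operatorname{Tr}\rho A$ and $\operatorname{Tr}\rho B$. Subtraction then gives $\operatorname{Tr}\rho_{1|x}A$ and $\operatorname{Tr}\rho_{0|x}B$. Every instrumental realization thus also realizes the Bell correlation, so both HSDs are at least $m-3$. ∎

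## IV. Conclusion

We have determined, up to absolute constants, the HSD that each party needs in every Bell scenario with $N-1$ CHSH parties and one further party with at least two settings. The Schmidt factor $2^{N-1}$ and the Carathéodory factor $D$ of Ref. [7] are both necessary, and they multiply.

The only exception is a last party that is itself CHSH, for which the Schmidt factor drops to 2. For the last party, passing from $(2,2)$ to $(2,3)$ or $(2,2,2)$ changes the required dimension from $\Theta(3^N)$ to $\Theta(6^N)$.

We have not determined the exact constants. The value of $c$ for fewer than 14 settings is very small, because we made no attempt to economize on auxiliary parties. It also remains open whether the extremal bound $2^{N-1}$ is exact when the last party is not CHSH and has two or three settings, and whether the dependence on $\varepsilon$ in Proposition 13 is optimal.
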